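\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\jsd}{join-semidistributive}
\newcommand{\Sp}{\mathbf{S_p}}
\newcommand{\es}{\varnothing}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fil}{Fil}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exple}[thm]{Example}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{pb}{Problem}

\begin{document}
\title[Sublattices of quasivariety lattices]{Sublattices of quasivariety lattices\\ and of bi-algebraic lattices}
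\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lattices that embed into quasivariety lattices, into dually algebraic \jsd\ lattices, and into bi-algebraic lattices. We prove that each of these three classes is axiomatizable by an infinitary sentence if and only if there exists an $\omega_1$-strongly compact cardinal. We construct a dually algebraic \jsd\ lattice that embeds into no quasivariety lattice, and a lower bounded lattice that embeds into no dually algebraic \jsd\ lattice. This answers two questions of Wehrung.

For the Birkhoff--Maltsev problem itself, we obtain a negative result in ZFC: the semilattices of dually compact elements of quasivariety lattices cannot be axiomatized in any language $\cL_{\infty\lambda}$, whether or not relation symbols are allowed in the quasivarieties.
\end{abstract}
\maketitle

\section{Introduction}

The subquasivarieties of a quasivariety form a dually algebraic, \jsd\ lattice. Lattices arising in this way are called \emph{$Q$-lattices}, and the Birkhoff--Maltsev problem asks for their description, see \cite{AADK,AHNN,Gorb}. Its counterpart for embeddings is the following.

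\begin{quote}\em
Which lattices can be embedded into a $Q$-lattice?
\end{quote}

Adaricheva, Gorbunov, and Tumanov \cite{AGT} settled the finite case: a finite lattice embeds into a $Q$-lattice iff it is \jsd. This fails for infinite lattices, and Kearnes observed that the class in question is not first-order, see \cite{AN,KN}. Wehrung \cite[Theorem~11.2]{We05} then found infinitary identities characterizing the sublattices of complete, lower continuous, \jsd\ lattices. He asked whether every dually algebraic \jsd\ lattice embeds into the lattice of algebraic subsets of an algebraic lattice, or, equivalently, into a $Q$-lattice \cite[Problem~6]{We05}. He also asked whether every lower bounded lattice embeds into a dually algebraic \jsd\ lattice \cite[Problem~3]{We05}. In the same paper he showed that some lattices embed into no bi-algebraic lattice (see also \cite{SW}), without characterizing those that do.

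We answer both questions in the negative, and we determine exactly when infinitary characterizations exist. Denote by $\bQ$, $\bD$, and $\bB$ the classes of lattices embeddable into a $Q$-lattice, a dually algebraic \jsd\ lattice, and a bi-algebraic lattice, respectively. Our main result on these classes is Theorem~\ref{T:local}, with Corollary~\ref{C:axiom}: \emph{Each of $\bQ$, $\bD$, $\bB$ is the class of models of an infinitary sentence iff there exists an $\omega_1$-strongly compact cardinal.} In particular, there is no such sentence in the constructible universe. We also obtain the following results in ZFC.

\begin{itemize}
\item[---] Some locally finite, lower bounded lattice of cardinality $\aleph_1$ embeds into no $Q$-lattice. Its filter lattice is dually algebraic and \jsd, and its dual does not embed into the congruence lattice of any algebra in a congruence meet-semidistributive variety (Corollary~\ref{C:Pb6}). This comes from an exact embeddability criterion for a family of lattices built from weighted graphs (Theorem~\ref{T:graph}).

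\item[---] Some lower bounded lattice of cardinality $\aleph_1$ lies outside $\bD$ (Theorem~\ref{T:Pb3}).

\item[---] A lattice lies in $\bB$ as soon as it has an extension satisfying countable versions of algebraicity and lower continuity (Theorem~\ref{T:bialg}).

\item[---] For every infinite cardinal $\lambda$, there are two dually algebraic lattices with $\cL_{\infty\lambda}$-equivalent semilattices of dually compact elements, such that the first is the lattice of subquasivarieties of a quasivariety of algebras and the second is not a $Q$-lattice (Corollary~\ref{C:BM}).
\end{itemize}

A dually algebraic lattice is determined by its dually compact elements. Thus the last item says that the Birkhoff--Maltsev problem has no solution by $\cL_{\infty\lambda}$ sentences about those elements. It concerns arbitrary signatures, and leaves open the description of $Q$-lattices of countable signature.

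Some of our methods have earlier models. The passage from reduced powers to ultrafilters follows the work of Eda and Abe \cite{EA} and of Bagaria and Magidor \cite{BM} on abelian groups. For general links between large cardinals and embeddability classes, see \cite{BL}. Wehrung \cite{We21} proved $\cL_{\infty\lambda}$-non-axiomatizability for many other representation problems, by a different method. Our use of least elements in Section~\ref{S:BM} comes from the theory of equaclosure operators, as in \cite{ADG}.

\section{Basic notions}

We write $L^{\op}$ for the dual of $L$, and ``cocompact'' for ``dually compact''. A lattice is \emph{bi-algebraic} if it is algebraic and dually algebraic. It is \emph{lower continuous} if $a\vee\bigwedge X=\bigwedge_{x\in X}(a\vee x)$ for every downward directed set $X$, and \emph{$\aleph_0$-lower continuous} if this holds for countable $X$. Dually algebraic lattices are lower continuous. For a meet-semilattice $C$ with unit, $\Fil C$ is the dually algebraic lattice of nonempty filters of $C$, under reverse inclusion. We identify $c\in C$ with $\up c$.

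A lattice is \emph{\jsd} if $x\vee y=x\vee z$ implies $x\vee y=x\vee(y\wedge z)$. In such a lattice, for finite sets $U$ and $V$,
\begin{equation}\label{E:JK}
w=\bigvee U=\bigvee V\quad\Longrightarrow\quad w=\bigvee(u\wedge v\mid u\in U,\ v\in V),
\end{equation}
see \cite[Theorem~1.21]{FJN}. A lattice $L$ is \emph{lower bounded} if, for every homomorphism from a finitely generated free lattice to $L$, the preimage of each principal filter is empty or principal. Free lattices are lower bounded, and lower bounded lattices are \jsd. A finite lattice is lower bounded iff its join-dependency relation has no cycle. See \cite[Chapter~II]{FJN} for these facts.

Let $A$ be an algebraic lattice. A subset of $A$ is \emph{algebraic} if it is closed under arbitrary meets and nonempty directed joins. An \emph{operator} is a map between algebraic lattices preserving those operations. For a set $H$ of operators from $A$ to $A$, we denote by $\Sp(A,H)$ the lattice of $H$-closed algebraic subsets of $A$, and we put $\Sp(A)=\Sp(A,\es)$.

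\begin{lem}\label{L:image}
The image of an algebraic subset $R$ under an operator $g$ is algebraic. In particular, $X\vee Y=\{x\wedge y\mid x\in X,\ y\in Y\}$ in $\Sp(A,H)$.
\end{lem}

\begin{proof}
Closure under meets is clear. For $x\in g[R]$, let $r_x$ be the least element of $R$ with $g(r_x)\geq x$. Then $g(r_x)=x$ and $x\mapsto r_x$ is isotone, which gives closure under directed joins. For the last statement, the meet is an operator $A^2\to A$.
\end{proof}

Quasivarieties may have any set of operation and relation symbols. We use the following known results.

\begin{prop}\label{P:known}\hfill
\begin{enumerate}
\item \textup{\cite{FS,GT}} For every $(\vee,0)$-semilattice $S$, the lattice $(\Con S)^{\op}$ is isomorphic to $\Sp(\Id S)$, and it is a $Q$-lattice.
\item \textup{\cite{AN}} Every $Q$-lattice is dually isomorphic to the congruence lattice of a $(\vee,0)$-semilattice equipped with a set of endomorphisms.
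\item \textup{\cite{Pa}} Congruence lattices of semilattices are meet-semidistributive.
\end{enumerate}
\end{prop}

The isomorphism in (1) sends a congruence to the set of ideals that are unions of its blocks. Compatibility with an endomorphism $f$ corresponds to closure under $I\mapsto f^{-1}[I]$. Hence every $Q$-lattice has the form $\Sp(A,H)$, see also \cite{AHNN}. Furthermore, $L\in\bQ$ iff $L^{\op}$ embeds into the congruence lattice of a $(\vee,0)$-semilattice.

We have $\bQ\subseteq\bD$. The classes $\bQ$, $\bD$, $\bB$ are closed under sublattices and direct products. For $\bQ$, use the natural embedding of $\prod_i\Con S_i$ into the congruence lattice of the direct sum of the $S_i$.

\section{Two sequences of lattice terms}

We define terms $z_k(a,b,c)$ by
\[
z_0=a\vee b\vee c,\qquad z_{k+1}=(a\vee(b\wedge z_k))\wedge(a\vee(c\wedge z_k)).
\]
They are a symmetric form of the zipper terms of \cite[Section~7]{We05}. We also need terms $t_k^{i,j}(x_0,x_1,y_0,y_1)$, with $i$ and $j$ taken modulo $2$:
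\[
t_0^{i,j}=x_0\vee x_1\vee y_0\vee y_1,\qquad
t_{k+1}^{i,j}=(x_{i+1}\wedge t_k^{i+1,j})\vee(y_{j+1}\wedge t_k^{i,j+1}).
\]
Put $t_k=t_k^{0,0}$. All these sequences decrease with $k$.

\begin{lem}\label{L:limit}
In every complete, lower continuous, \jsd\ lattice,
\[
\bigwedge_kz_k\leq a\vee(b\wedge c)\qquad\text{and}\qquad
\bigwedge_kt_k\leq(x_0\wedge x_1)\vee(y_0\wedge y_1).
\]
\end{lem}

\begin{proof}
Put $\zeta=\bigwedge_kz_k$. By lower continuity, $\zeta=(a\vee(b\wedge\zeta))\wedge(a\vee(c\wedge\zeta))$. As $a\leq\zeta$, both meetands equal $\zeta$. Hence $\zeta=a\vee(b\wedge c\wedge\zeta)$.

Put $\tau^{i,j}=\bigwedge_kt_k^{i,j}$. Consider the directed graph on the four pairs $(i,j)$, with an arc $(i,j)\to(i+1,j)$ of value $x_{i+1}\wedge\tau^{i+1,j}$ and an arc $(i,j)\to(i,j+1)$ of value $y_{j+1}\wedge\tau^{i,j+1}$. By lower continuity, $\tau^{i,j}$ is the join of the values of the arcs leaving $(i,j)$. So the value of any arc lies below the join of the values of the arcs leaving its head.

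Let $\tau$ be the join of all eight values. If a set $D$ of arcs contains no directed cycle, then induction along $D$ shows that $\tau$ is the join of the values of the arcs outside $D$. By \eqref{E:JK}, $\tau$ is a join of elements $\mu$ obtained as follows: choose one arc outside each acyclic set $D$, and take the meet of the chosen values. The set of chosen arcs cannot itself be acyclic. A directed cycle changes either $i$ or $j$ in both directions, so $\mu\leq x_0\wedge x_1$ or $\mu\leq y_0\wedge y_1$.
\end{proof}

Denote by $t_k^*$ the dual of $t_k$. The next lemma is a Maltsev-type argument of the usual kind.

\begin{lem}\label{L:uniform}
Let $\mathcal V$ be a congruence meet-semidistributive variety. For each $l\geq1$ there is $N(l)<\omega$ such that, for all congruences $\theta_0,\theta_1,\psi_0,\psi_1$ of any member of $\mathcal V$,
\[
(\theta_0\circ\theta_1)^l\cap(\psi_0\circ\psi_1)^l\subseteq t^*_{N(l)}(\theta_0,\theta_1,\psi_0,\psi_1).
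\]
\end{lem}

\begin{proof}
Take the free algebra of $\mathcal V$ on the vertices of two paths of length $2l$ from $a$ to $b$, otherwise disjoint. Let $\bar\theta_0,\bar\theta_1$ be generated by the alternate edges of the first path, and $\bar\psi_0,\bar\psi_1$ by those of the second. By the dual of Lemma~\ref{L:limit}, $(a,b)$ belongs to $t_N^*(\bar\theta_0,\bar\theta_1,\bar\psi_0,\bar\psi_1)$ for some $N$. Any pair in the left hand side is the image of $(a,b)$ under a homomorphism sending $\bar\theta_i$ into $\theta_i$ and $\bar\psi_i$ into $\psi_i$. By induction on terms, that homomorphism sends the value of each lattice term into the corresponding value. So we may put $N(l)=N$.
\end{proof}

\section{Lattices from weighted graphs}

\begin{defn}
A \emph{weighted graph} is a triple $\Gamma=(I,E,m)$, where $E$ is a nonempty set of two-element subsets of $I$ and $m\colon E\to\omega\setminus\{0\}$. It is \emph{dominated} if there is $n\colon I\to\omega$ such that $m(\{\alpha,\beta\})\leq n(\alpha)+n(\beta)$ for all $\{\alpha,\beta\}\in E$.
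\end{defn}

\begin{exple}\label{Ex:omega1}
There is a weighted graph $\Gamma_1$ on $\omega_1$ that is not dominated.
\end{exple}

\begin{proof}
Take all pairs as edges, and choose $m$ such that $\alpha\mapsto m(\{\alpha,\beta\})$ is one-to-one on $\{\alpha\mid\alpha<\beta\}$, for each $\beta$. Any $n\colon\omega_1\to\omega$ is constant on an uncountable set. Some $\beta$ in that set has infinitely many predecessors $\alpha$ in it, and the weights $m(\{\alpha,\beta\})$ are unbounded.
\end{proof}

Fix $\Gamma$. For $e\in E$, let $T_e$ be the set of pairs $(e,s)$, where $s$ is a nonempty word over $e$ of length at most $m(e)$. Adding a common root $r$, also written $(e,\es)$ for each $e$, we obtain a tree $T=\{r\}\cup\bigcup_eT_e$. A \emph{fork} consists of a parent $(e,s)$ and its two children $(e,s\alpha)$ and $(e,s\beta)$, where $e=\{\alpha,\beta\}$ and $|s|<m(e)$. Thus the root is the parent of one fork for each edge. The \emph{index} of a node other than $r$ is its last letter.

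A subset of $T$ is \emph{closed} if it contains the parent of every fork whose two children it contains. Let $K(\Gamma)$ be the set of closed subsets whose nodes have only finitely many indices. For $\alpha\in I$ and $i\in\{0,1\}$, put
\[
B_{\alpha,i}=\{(e,s)\mid s\text{ ends with }\alpha,\text{ and }\alpha\text{ occurs }i\text{ times modulo }2\text{ in }s\}.
\]
The two children in a fork have distinct indices, so $B_{\alpha,i}\in K(\Gamma)$. Clearly $B_{\alpha,0}\cap B_{\alpha,1}=\es$.

\begin{lem}\label{L:K}
Under inclusion, $K(\Gamma)$ is a locally finite, lower bounded lattice. If $e=\{\alpha,\beta\}\in E$ and $k\leq m(e)$, then
$r\in t_k(B_{\alpha,0},B_{\alpha,1},B_{\beta,0},B_{\beta,1})$.
\end{lem}

\begin{proof}
Let $J\subseteq I$ be finite, and put $T_J=\{r\}\cup\bigcup_{e\subseteq J}T_e$, a finite set. Closing a set with indices in $J$ uses only forks inside $T_J$. So the closed sets with indices in $J$ form a lattice, which $X\mapsto(X\cap T_J,X\setminus T_J)$ embeds into the product of the lattice of closed subsets of $T_J$ and a powerset. In the first factor, the join-irreducibles are the singletons, and a node can be join-dependent only on its proper descendants. Hence that factor is lower bounded, and the first statement follows.

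For the second, we show by induction on $k$ that $(e,s)\in t_k^{i,j}$ whenever $|s|+k\leq m(e)$ and the numbers of occurrences of $\alpha$ and $\beta$ in $s$ have parities $i$ and $j$. The case $k=0$ is clear. If $|s|+k+1\leq m(e)$, then the children of $(e,s)$ lie in $B_{\alpha,i+1}\cap t_k^{i+1,j}$ and $B_{\beta,j+1}\cap t_k^{i,j+1}$, respectively, so $(e,s)\in t_{k+1}^{i,j}$. Finally, take $s=\es$.
\end{proof}

Let $K_0(\Gamma)$ be the sublattice of $K(\Gamma)$ generated by $\{r\}$ and all the $B_{\alpha,i}$.

\section{Embeddings into $Q$-lattices}

\begin{thm}\label{T:graph}
For any weighted graph $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is dominated.
\item $K(\Gamma)$ embeds into a $Q$-lattice.
\item $K_0(\Gamma)^{\op}$ embeds into the congruence lattice of an algebra in a congruence meet-semidistributive variety.
\end{enumerate}
\end{thm}

\begin{proof}
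(2)$\Rightarrow$(3) follows from Proposition~\ref{P:known}.

(3)$\Rightarrow$(1). Let $\varphi$ be the embedding, and pick $(a,b)\in\varphi(\es)\setminus\varphi(\{r\})$. For each $\alpha$ we have $\varphi(\es)=\varphi(B_{\alpha,0})\vee\varphi(B_{\alpha,1})$, so $(a,b)\in(\varphi(B_{\alpha,0})\circ\varphi(B_{\alpha,1}))^{l(\alpha)}$ for some $l(\alpha)\geq1$. Let $e=\{\alpha,\beta\}\in E$, and put $l=\max\{l(\alpha),l(\beta)\}$. By Lemma~\ref{L:uniform},
\[
(a,b)\in\varphi\bigl(t_{N(l)}(B_{\alpha,0},B_{\alpha,1},B_{\beta,0},B_{\beta,1})\bigr).
\]
If $N(l)\leq m(e)$, then Lemma~\ref{L:K} gives $(a,b)\in\varphi(\{r\})$, a contradiction. Hence $\alpha\mapsto N(l(\alpha))$ dominates $\Gamma$.

(1)$\Rightarrow$(2). Let $n$ dominate $\Gamma$. For each edge $e$, choose an endpoint $\alpha$ with $m(e)\leq2n(\alpha)$, and call it the \emph{owner} of $e$.

A \emph{subtree} is a subset of $T$ closed under ancestors. It is \emph{tame} if, for each $\alpha\in I$, there is a finite bound on the number of nodes of index $\alpha$ on its paths from the root. A \emph{web} is a set $U\subseteq T$ such that, in every fork, the parent lies in $U$ iff at least one child does. Webs are subtrees, and the tame webs form a $(\cup,\es)$-semilattice $S$. For $X\in K(\Gamma)$, define a congruence of $S$ by
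\[
\theta_X=\{(U,W)\in S^2\mid U\cap X=W\cap X\}.
\]
We prove that $X\mapsto\theta_X$ embeds $K(\Gamma)^{\op}$ into $\Con S$. The set of nodes on which two webs agree is closed, so $\theta_{X\vee Y}=\theta_X\cap\theta_Y$.

\setcounter{claim}{0}
\begin{claim}\label{Cl:extend}
Let $X\in K(\Gamma)$, let $U\in S$, and let $V$ be a tame subtree with $(V\setminus U)\cap X=\es$. Then some $U'\in S$ contains $U\cup V$ and satisfies $U'\cap X=U\cap X$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $J$ be a nonempty finite set containing the indices of $X$. For each $p\in V\setminus U$ and each edge $e$ with $p\in T_e\cup\{r\}$, choose a path from $p$ to a leaf of $T_e$ avoiding $X$, as follows. If $e\subseteq J$, take any such path; there is one because $X$ is closed and $p\notin X$. Otherwise, repeatedly append one letter of $e\setminus J$, using the owner if it is not in $J$.

Put $c=\max_{\alpha\in J}2n(\alpha)$. If the owner of $e$ is in $J$, the path adds at most $c$ nodes to $p$. Otherwise it adds at most $2n(\beta)$ nodes, all of index $\beta$, where $\beta$ is the owner. So the union $U'$ of $U$, $V$, and all these paths is tame. It is a web, and it has no new node in $X$.
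\end{proof}

\begin{claim}
$\theta_{X\cap Y}=\theta_X\vee\theta_Y$, for all $X,Y\in K(\Gamma)$.
\end{claim}

\begin{proof}[Proof of Claim]
It suffices to show that $(U,W)\in\theta_X\vee\theta_Y$ whenever $U\subseteq W$ are tame webs that agree on $X\cap Y$. By tameness, there is a bound $N$ on the number of nodes of $X\cup Y$ on any path from the root in $W$.

Put $U_0=U$. Let $Z_l=X$ for even $l$, and $Z_l=Y$ for odd $l$. Given $U_l$, let $V_l$ consist of those $p\in W$ such that the path from $r$ to $p$ avoids $Z_l\setminus U_l$. Claim~\ref{Cl:extend} gives a tame web $U_{l+1}\supseteq U_l\cup V_l$ with $(U_l,U_{l+1})\in\theta_{Z_l}$.

Consider a path from the root in $W$. If it avoids $(X\cup Y)\setminus U_l$, then it lies in $U_{l+1}$. Otherwise let $q$ be its first node in that set. As $q\in W\setminus U$, we have $q\notin X\cap Y$. Hence $q\in V_l\cup V_{l+1}\subseteq U_{l+2}$. It follows that $W\subseteq U_{2N+1}$. Now $U\equiv U_{2N+1}$ modulo $\theta_X\vee\theta_Y$, and taking unions with $W$ gives $W\equiv U_{2N+1}$.
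\end{proof}

It remains to prove injectivity. Let $p\in X\setminus Y$. There is $U\in S$ containing all proper ancestors of $p$, but not $p$. Indeed, if $p=r$, take $U=\es$. If $p\in T_e$, take a nonempty tame web, which exists by Claim~\ref{Cl:extend}, and replace its part in $T_e$ by a single branch through the sibling of $p$. Now apply Claim~\ref{Cl:extend} to $Y$, $U$, and the path from $r$ to $p$. We obtain a pair $(U,U')\in\theta_Y\setminus\theta_X$.
\end{proof}

The filter lattice of a locally finite \jsd\ lattice is \jsd\ \cite[Corollary~10.2]{We05}. Hence we obtain a negative solution to the dually algebraic case of \cite[Problem~6]{We05}.

\begin{cor}\label{C:Pb6}
The locally finite, lower bounded lattice $K_0(\Gamma_1)$, of cardinality $\aleph_1$, embeds into no $Q$-lattice. Its filter lattice $M$ is dually algebraic and \jsd, and has $\aleph_1$ cocompact elements. Yet $M$ does not embed into $\Sp(A)$ for any algebraic lattice $A$, and $M^{\op}$ does not embed into the congruence lattice of any algebra in a congruence meet-semidistributive variety.
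\end{cor}

\section{Lower bounded lattices outside $\bD$}

Let $F$ be the free lattice on $a,b,c$, and put $z=a\vee(b\wedge c)$ and $z_k=z_k(a,b,c)$. Evaluating at the atoms of $M_3$ shows that $z_k\nleq z$ for all $k$.

For a weighted graph $\Gamma=(I,E,m)$, let $L(\Gamma)$ consist of the pairs $(f,\varepsilon)\in F^I\times\{0,1\}$ such that $f(\alpha)=z$ for all but finitely many $\alpha$, and
\begin{equation}\label{E:rule}
e=\{\alpha,\beta\}\in E\ \text{ and }\ f(\alpha)\wedge f(\beta)\geq z_{m(e)}\quad\Longrightarrow\quad\varepsilon=1.
\end{equation}
This is a lattice. Meets are computed componentwise. Joins are computed componentwise, after which $\varepsilon$ is raised if \eqref{E:rule} requires it.

\begin{thm}\label{T:Pb3}
The lattice $L(\Gamma)$ is lower bounded. If it belongs to $\bD$, then $\Gamma$ is dominated. In particular, $L(\Gamma_1)$ is a lower bounded lattice of cardinality $\aleph_1$ that embeds into no dually algebraic \jsd\ lattice.
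\end{thm}

\begin{proof}
Let $h$ be a homomorphism from a finitely generated free lattice to $L(\Gamma)$, with components $h_\alpha$ and $\varepsilon$. Each $h_\alpha$ is a lower bounded homomorphism, and all but finitely many are constant with value $z$. So it suffices to show that the filter $\varepsilon^{-1}\{1\}$ is empty or principal. The sets
\[
P_e=\{t\mid h_\alpha(t)\wedge h_\beta(t)\geq z_{m(e)}\},\qquad e=\{\alpha,\beta\}\in E,
\]
are empty or principal filters, and only finitely many are nonempty. Let $G$ consist of their least elements and of the free generators with $\varepsilon=1$. If $G=\es$, then $\varepsilon$ is constantly $0$. Otherwise $\varepsilon(\bigwedge G)=1$. Conversely, $\varepsilon(t)=1$ implies $t\geq\bigwedge G$, by induction on $t$. Indeed, a join has $\varepsilon=1$ only if one joinand does or the join lies in some $P_e$.

Now let $L(\Gamma)$ be a sublattice of a dually algebraic \jsd\ lattice. Let $u<v$ be the two elements whose first component is constantly $z$, and choose a cocompact $w\geq u$ with $v\nleq w$. For $x\in F$ and $\alpha\in I$, put $x^\alpha=(f,0)$, where $f(\alpha)=x$ and $f$ has value $z$ elsewhere. Then $x\mapsto x^\alpha$ embeds $F$ into $L(\Gamma)$, and $z^\alpha=u$. By Lemma~\ref{L:limit} and cocompactness, $(z_{n(\alpha)})^\alpha\leq w$ for some $n(\alpha)<\omega$. If an edge $\{\alpha,\beta\}$ had weight at least $\max\{n(\alpha),n(\beta)\}$, then \eqref{E:rule} would give
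$v\leq(z_{n(\alpha)})^\alpha\vee(z_{n(\beta)})^\beta\leq w$. Hence $n$ dominates $\Gamma$.
\end{proof}

This solves \cite[Problem~3]{We05} in the negative.

\section{Embeddings into bi-algebraic lattices}

\begin{defn}
Let $M$ be a bounded lattice with countable joins and meets. A \emph{$\sigma$-basis} of $M$ is a $(\vee,0)$-subsemilattice $\Sigma$ such that:
\begin{itemize}
\item[(B1)] If $k\in\Sigma$ lies below the join of a countable set, then it lies below the join of a finite subset.
\item[(B2)] If $k\in\Sigma$ and $k\leq a\vee b$, then $k\leq a\vee l$ for some $l\in\Sigma\cap\dn b$.
\item[(B3)] If $a\nleq b$, then $k\leq a$ and $k\nleq b$ for some $k\in\Sigma$.
\end{itemize}
\end{defn}

\begin{thm}\label{T:bialg}
A lattice embeds into a bi-algebraic lattice iff it embeds into an $\aleph_0$-lower continuous lattice with a $\sigma$-basis.
\end{thm}

\begin{proof}
The compact elements of a bi-algebraic lattice form a $\sigma$-basis. Conversely, let $M$ be $\aleph_0$-lower continuous, with $\sigma$-basis $\Sigma$. Let $S$ be the set of filters $F$ of $M$ that are closed under countable meets and satisfy $F=\up(F\cap\Sigma)$. It is a $(\vee,0)$-subsemilattice of $\Fil M$ containing $\Sigma$. By (B2) and (B3), the map $a\mapsto\{F\in S\mid a\in F\}$ is a lattice embedding of $M$ into $\Id S$. Every algebraic, lower continuous lattice is dually algebraic \cite[Lemma~6.2]{We05}. So it suffices to prove that $\Id S$ is lower continuous.

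Recall that, in $\Fil M$, the inequality $F\leq A\vee G$ means that $a\vee g\in F$ for all $a\in A$ and $g\in G$.

\setcounter{claim}{0}
\begin{claim}\label{Cl:shrink}
If $F,A\in S$, $G\in\Fil M$, and $F\leq A\vee G$, then $F\leq A\vee G'$ for some $G'\in S$ with $G'\leq G$.
\end{claim}

\begin{proof}[Proof of Claim]
By Zorn's Lemma and the lower continuity of $\Fil M$, we may assume that $G$ is minimal with $F\leq A\vee G$. We show that $G\in S$. For a decreasing sequence $(g_n)$ in $G$, and for $a\in A$ and $g\in G$,
\[
a\vee\Bigl(g\wedge\bigwedge_ng_n\Bigr)=\bigwedge_n(a\vee(g\wedge g_n))\in F.
\]
Hence $\bigwedge_ng_n\in G$, by minimality.

Suppose that no element of $\Sigma\cap G$ lies below some $g_0\in G$. By minimality, for each $k\in\Sigma\cap\dn g_0$ there are $a\in A$ and $g\in G$ with $a\vee(k\wedge g)\notin F$. Using (B2), we can thus construct decreasing sequences $a_n\in A$ and $g_n\in G$, and elements $k_n\in\Sigma\cap\dn g_n$, such that
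\[
a_n\vee k_n\in F,\qquad a_{n+1}\vee\bigl((k_0\vee\dots\vee k_n)\wedge g_{n+1}\bigr)\notin F.
\]
Put $a=\bigwedge_na_n$ and $d=\bigwedge_m\bigvee_{n\geq m}k_n$. Then $a\vee d=\bigwedge_m(a_m\vee\bigvee_{n\geq m}k_n)$ belongs to $F$. By (B2), $a\vee k\in F$ for some $k\in\Sigma\cap\dn d$. By (B1), $k\leq k_0\vee\dots\vee k_n$ for some $n$. As $k\leq d\leq g_{n+1}$, this is a contradiction.
\end{proof}

\begin{claim}\label{Cl:Baire}
Let $F,A_n,G_n\in S$ satisfy $F\leq A_n\vee G_n$ for all $n<\omega$. Then there is $\nu\in\omega^\omega$, with $\nu(m)\geq m$ for all $m$, such that
\[
F\leq A_0\vee\dots\vee A_{\nu(0)}\vee\bigwedge_m(G_m\vee\dots\vee G_{\nu(m)})\quad\text{in }\Fil M.
\]
\end{claim}

\begin{proof}[Proof of Claim]
For $s=(a_n,g_n)_n\in\prod_n(A_n\times G_n)$, let $Z_s$ be the set of those $\nu$, with $\nu(m)\geq m$ for all $m$, such that
\begin{equation}\label{E:Zs}
a_0\vee\dots\vee a_{\nu(0)}\vee\bigwedge_{m\leq l}(g_m\vee\dots\vee g_{\nu(m)})\in F\quad\text{for all }l<\omega.
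\end{equation}
This is a closed subset of $\omega^\omega$. By $\aleph_0$-lower continuity, $\bigvee_na_n\vee\bigwedge_m\bigvee_{n\geq m}g_n$ belongs to $F$. By (B2), so does $\bigvee_na_n\vee k$, for some $k\in\Sigma$ lying below every $\bigvee_{n\geq m}g_n$. Applying (B1) to $k$, and to an element of $F\cap\Sigma$ below $\bigvee_na_n\vee k$, we see that $Z_s\neq\es$.

Countably many sequences $s$ have a common lower bound, and $Z_s$ increases with $s$. So countably many of the $Z_s$ always have a common point. As $\omega^\omega$ is a Lindel\"of space, some $\nu$ belongs to all $Z_s$. Every element of the filter on the right hand side of the claim lies above an element of the form \eqref{E:Zs}, for suitable $s$ and $l$. Hence it belongs to $F$.
\end{proof}

\begin{claim}\label{Cl:bound}
Let $Y\in\Id S$, let $\cX\subseteq\Id S$ be downward directed, and suppose that $F\in Y\vee X$ for all $X\in\cX$. For each $X_0\in\cX$, there are $A\in Y$ and $H\in X_0$ such that every $X\in\cX$ contains some $G\leq H$ with $F\leq A\vee G$.
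\end{claim}

\begin{proof}[Proof of Claim]
Otherwise we can choose $X_0\supseteq X_1\supseteq\cdots$ in $\cX$, and $A_n\in Y$ and $G_n\in X_n$ with $F\leq A_n\vee G_n$, such that $X_{n+1}$ witnesses the failure for $A=A_0\vee\dots\vee A_n$ and $H=G_0\vee\dots\vee G_n$. By Claims~\ref{Cl:Baire} and~\ref{Cl:shrink}, there are $\nu$ and $G\in S$ with $F\leq A_0\vee\dots\vee A_{\nu(0)}\vee G$ and $G\leq G_m\vee\dots\vee G_{\nu(m)}$ for all $m$. Then $G$ belongs to every $X_m$, contrary to the choice of $X_{\nu(0)+1}$.
\end{proof}

Let $F$, $Y$, $\cX$ be as in Claim~\ref{Cl:bound}. We must prove that $F\in Y\vee\bigcap\cX$. By that claim, we may assume that $Y=\dn A$ is principal. By Zorn's Lemma, we may also assume that $\cX$ is maximal among the downward directed sets of ideals $X$ with $F\in Y\vee X$.

Let $X_0\in\cX$, and take $H\in X_0$ as in Claim~\ref{Cl:bound}. The ideal $\dn H$ and all ideals $X\cap\dn H$, for $X\in\cX$, can be added to $\cX$. Hence $\dn H\in\cX$. It follows that $\mathcal H=\{H\in S\mid\dn H\in\cX\}$ is downward directed and meets every member of $\cX$. As $\Fil M$ is lower continuous, $F\leq A\vee\bigwedge\mathcal H$. Claim~\ref{Cl:shrink} gives $G\in S$ below $\bigwedge\mathcal H$ with $F\leq A\vee G$. Then $G\in\bigcap\cX$, as required.
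\end{proof}

\section{Locality and large cardinals}

An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every proper $\kappa$-complete filter, on any set, extends to a countably complete ultrafilter \cite{BM}. Strongly compact cardinals have this property. It passes to larger cardinals, and it fails below the first measurable cardinal.

A class of lattices is \emph{$\kappa$-local} if it contains every lattice all of whose sublattices of cardinality less than $\kappa$ belong to the class.

\begin{lem}\label{L:ultra}
The classes $\bQ$, $\bD$, and $\bB$ are closed under ultraproducts by countably complete ultrafilters.
\end{lem}

\begin{proof}
Let $\cU$ be countably complete. For semilattices $S_p$, the natural map $\prod_\cU\Con S_p\to\Con\prod_\cU S_p$ is a meet-embedding. It also preserves joins, because the lengths of the chains witnessing membership in a join are constant on a set in $\cU$. This settles $\bQ$.

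In an ultraproduct of bi-algebraic lattices, countable joins and meets are computed componentwise. So the ultraproduct is $\aleph_0$-lower continuous, and the ultraproduct of the sets of compact elements is a $\sigma$-basis. Now Theorem~\ref{T:bialg} settles $\bB$.

Let $M=\prod_\cU M_p$, with all $M_p$ dually algebraic and \jsd. Let $C\subseteq M$ be the ultraproduct of the sets of cocompact elements. By {\L}o\'s's Theorem, $\Phi(a)=C\cap\up a$ defines a lattice embedding $M\to\Fil C$. We show that $\Fil C$ is \jsd. Suppose that $X\vee Y=X\vee Z$, and let $x$ belong to the filter $X\vee(Y\wedge Z)$. Then $x\in X$, and $y\wedge y'\leq x$ for some $y\in Y$ and $y'\in Z$. By Lemma~\ref{L:limit}, cocompactness in each $M_p$, and countable completeness, $z_k(x,y,y')\leq x$ for some $k$. Therefore
\[
X\vee Y=z_k(X,Y,Z)\leq z_k(\Phi(x),\Phi(y),\Phi(y'))\leq\Phi(x),
\]
that is, $x\in X\vee Y$. Hence $X\vee Y=X\vee(Y\wedge Z)$.
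\end{proof}

\begin{thm}\label{T:local}
For any regular uncountable cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa$ is $\omega_1$-strongly compact.
\item $\bQ$ is $\kappa$-local.
\item $\bD$ is $\kappa$-local.
\item $\bB$ is $\kappa$-local.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Let $P$ be the set of sublattices of a lattice $L$ of cardinality less than $\kappa$. The sets $\{p\in P\mid p\supseteq p_0\}$, for $p_0\in P$, generate a $\kappa$-complete filter. Extend it to a countably complete ultrafilter $\cU$. Then $L$ embeds into $\prod_\cU p$, so (2)--(4) follow from Lemma~\ref{L:ultra}.

Conversely, suppose that one of the three classes is $\kappa$-local. Let $\cF$ be a proper $\kappa$-complete filter on a set $P$. Below we choose a lattice $K$ in the class, with a zero and an element $v>0$. Let $L=K^P/\cF$ be the reduced power, and identify $K$ with the constants in $L$.

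Every sublattice of $L$ of cardinality less than $\kappa$ embeds into a power of $K$. Indeed, choose representatives, and restrict them to a set in $\cF$ on which all joins and meets are computed correctly. Hence $L$ belongs to the class. Embed $L$ into a dually algebraic lattice $M$, which is \jsd\ in cases (2) and (3), and bi-algebraic in case (4). Passing to a principal filter of $M$, we may assume that $L$ and $M$ have the same zero. Fix a cocompact $w\in M$ with $v\nleq w$. We shall prove the following.
\begin{itemize}
\item[$(*)$] For each $\varphi\colon P\to\omega$, there are $k(\varphi)<\omega$ and $s_\varphi\in L\cap\dn w$ such that some representative of $s_\varphi$ has value at least $v$ at every $p$ with $\varphi(p)\geq k(\varphi)$.
\end{itemize}
Granting this, the sets $\{p\mid\varphi(p)<k(\varphi)\}$, together with $\cF$, have the finite intersection property. For otherwise $v$ would lie below a finite join of elements $s_\varphi$, hence below $w$. An ultrafilter containing all these sets and $\cF$ contains a block of each countable partition of $P$, so it is countably complete. This gives (1).

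\smallskip
\emph{Proof of $(*)$ in cases \textup{(2)} and \textup{(3)}.} Let $\Gamma$ consist of disjoint edges $\{\alpha_n,\beta_n\}$ of weight $n+1$, for $n<\omega$. It is dominated, so $K=K(\Gamma)$ belongs to $\bQ$ by Theorem~\ref{T:graph}. Put $v=\{r\}$. Given $\varphi$, let $x_i,y_i\in L$ be represented by $p\mapsto B_{\alpha_{\varphi(p)},i}$ and $p\mapsto B_{\beta_{\varphi(p)},i}$. Then $x_0\wedge x_1=y_0\wedge y_1=0$. By Lemma~\ref{L:limit} and cocompactness, $t_k(x_0,x_1,y_0,y_1)\leq w$ for some $k$. By Lemma~\ref{L:K}, this element serves as $s_\varphi$, with $k(\varphi)=k$.

\smallskip
\emph{Proof of $(*)$ in case \textup{(4)}.} Take the Boolean lattices $2^{n+2}$, for $n<\omega$, and two chains $0<v<1$ and $0<c<1$. Let $K$ be obtained by identifying all their zeros and all their units. It has no infinite chain, so it is bi-algebraic. Let $a_{n,0},\dots,a_{n,n}$ be distinct atoms of $2^{n+2}$, and put $a_{n,j}=0$ for $j>n$. Given $\varphi$, let $a_j\in L$ be represented by $p\mapsto a_{\varphi(p),j}$.

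We now argue as in \cite[Lemma~12.1]{We05}. Put $b_k=\bigvee_{j\geq k}a_j$ in $M$. Upper continuity gives $b_k\wedge\bigvee_{j<k}a_j=0$ for all $k$, and then $\bigwedge_kb_k=0$. Lower continuity gives
\[
\bigwedge_k\bigl(v\wedge(c\vee b_k)\bigr)=v\wedge c=0.
\]
Hence $s_\varphi=v\wedge(c\vee a_k)\leq w$ for some $k=k(\varphi)$. Since $c\vee a_{n,k}=1$ for $n\geq k$, this proves $(*)$.
\end{proof}

\begin{cor}\label{C:axiom}
Let $\mathbf C$ be any one of $\bQ$, $\bD$, $\bB$. Then $\mathbf C$ is the class of models of a sentence of $\cL_{\infty\infty}$ iff there exists an $\omega_1$-strongly compact cardinal.
\end{cor}

\begin{proof}
If there is such a cardinal, then there is a regular one, say $\kappa$. Then $\mathbf C$ is defined by forbidding, as sublattices, its non-members of cardinality less than $\kappa$. Conversely, suppose that $\mathbf C$ is defined by a sentence of $\cL_{\mu\mu}$, with $\mu$ regular. By the downward L\"owenheim--Skolem Theorem \cite{Di}, every lattice outside $\mathbf C$ has a sublattice outside $\mathbf C$ of cardinality at most $2^\mu$. So $\mathbf C$ is $(2^\mu)^+$-local.
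\end{proof}

\section{Non-axiomatizability of $Q$-lattices}\label{S:BM}

Let $Y$ be a nonempty Boolean space, and let $w,z$ be two new points. We denote by $N(Y)$ the lattice of all $X\subseteq Y\cup\{w,z\}$ such that $X\cap Y$ is closed and
\[
w\in X\ \text{ and }\ X\cap Y\neq\es\quad\Longrightarrow\quad z\in X.
\]
This lattice is dually algebraic, and its cocompact elements are those $X$ with $X\cap Y$ clopen. Thus $N(Y)\cong\Fil C(B)$, where $B$ is the algebra of clopen subsets of $Y$ and
\[
C(B)=\{(x,i,j)\in B\times2\times2\mid x\neq0\text{ and }i=1\text{ imply }j=1\},
\]
with componentwise meet. We call $Y$ \emph{orderable} if its topology is the order topology of a linear order.

We first record a variant, without relation symbols, of the construction of Gorbunov and Tumanov \cite{GT}.

\begin{lem}\label{L:constants}
If $A$ is an algebraic lattice with compact unit, then $\Sp(A)$ is isomorphic to the lattice of subquasivarieties of a quasivariety of algebras.
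\end{lem}

\begin{proof}
Take a constant $c_s$ for each compact $s\in A$, and the laws
\begin{gather*}
(c_s=c_0\ \&\ c_t=c_0)\Leftrightarrow c_{s\vee t}=c_0,\\
c_s=c_t\Rightarrow c_s=c_0\quad(s\neq t),\qquad\qquad c_1=c_0\Rightarrow x=y.
\end{gather*}
The \emph{type} of a model is $\bigvee\{s\mid c_s=c_0\}\in A$. For each $a\in A$, there is a unique model $D_a$ of type $a$ consisting of constants. Every model of type $a$ contains $D_a$ and embeds into a power of $D_a$. So a subquasivariety is determined by its set of types.

Subalgebras have the same type, products give meets of types, and direct limits of the $D_a$ give directed joins. The type of an ultraproduct of models of types $a_i$ is the directed join $\bigvee_{J\in\cU}\bigwedge_{i\in J}a_i$. Hence the sets of types of subquasivarieties are exactly the algebraic subsets of $A$.
\end{proof}

\begin{thm}\label{T:order}
For any nonempty Boolean space $Y$, the following are equivalent:
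\begin{enumerate}
\item $Y$ is orderable.
\item $N(Y)$ is isomorphic to the lattice of subquasivarieties of a quasivariety of algebras.
\item $N(Y)$ is a $Q$-lattice.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). With a compatible order, $Y$ is an algebraic chain. Put $A=Y\cup\{w,z,1\}$, with $z$ as least element, $1$ as largest element, and $w$ incomparable with every element of $Y$. Then $A$ is algebraic with compact unit, and $X\mapsto X\cup\{1\}$ is an isomorphism $N(Y)\to\Sp(A)$. Apply Lemma~\ref{L:constants}.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Let $X\mapsto E_X$ be an isomorphism from $N(Y)$ onto some $\Sp(A,H)$, and let $\mu_X$ be the least element of $E_X$. We omit braces for singletons. The sets $E_t$, for $t\in Y\cup\{w,z\}$, are distinct atoms. So any two meet in $\{1\}$, and the $\mu_t$ are distinct and less than $1$.

Since $h(\mu_X)\geq\mu_X$ for all $h\in H$, the set $\up\mu_X$ belongs to $\Sp(A,H)$. As $E_t$ is an atom, we get
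\begin{equation}\label{E:atom}
a\in E_t\ \text{ and }\ \mu_X\leq a<1\quad\Longrightarrow\quad\mu_X\leq\mu_t.
\end{equation}

Let $y\in Y$. Since $E_z\subseteq E_y\vee E_w$, we can write $\mu_z=a\wedge b$ with $a\in E_y$ and $b\in E_w$. Neither $a$ nor $b$ equals $1$, because $\mu_z\notin E_y\cup E_w$. By \eqref{E:atom}, $\mu_z\leq\mu_y\wedge\mu_w\leq a\wedge b$. Hence
\[
\mu_y\wedge\mu_w=\mu_z\quad\text{for all }y\in Y.
\]

We claim that the $\mu_y$, for $y\in Y$, form a chain. Suppose that $\mu_y$ and $\mu_{y'}$ are incomparable, and put
\[
R=\{(a,a',b,c)\in E_y\times E_{y'}\times E_w\times E_z\mid a\wedge b=c=a'\wedge b\}.
\]
This is an algebraic subset of $A^4$, closed under the componentwise action of $H$. By Lemma~\ref{L:image}, the set $E=\{a\wedge a'\mid(a,a',b,c)\in R\}$ belongs to $\Sp(A,H)$. It is contained in $E_y\vee E_{y'}=E_{\{y,y'\}}$. It contains $\mu_y\wedge\mu_{y'}$, which lies in neither $E_y$ nor $E_{y'}$. As $\{y,y'\}$ has only four subsets, $E=E_{\{y,y'\}}$.

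So $\mu_y=a\wedge a'$ for some $(a,a',b,c)\in R$. If $a'<1$, then \eqref{E:atom} gives $\mu_y\leq\mu_{y'}$, which is excluded. Thus $a'=1$, whence $b=c\in E_w\cap E_z=\{1\}$. But then $a=a\wedge b=c=1$, so $\mu_y=1$, a contradiction.

Order $Y$ by $y\leq y'$ iff $\mu_y\leq\mu_{y'}$. The set $\{y'\mid y'\geq y\}=\{y'\mid E_{y'}\subseteq\up\mu_y\}$ is the trace on $Y$ of an element of $N(Y)$, so it is closed. Now let $x$ be in the closure of $\{y'\mid y'\leq y\}$. Then $\mu_U\leq\mu_y$ for every clopen neighborhood $U$ of $x$. These $\mu_U$ form a directed set, whose join belongs to $\bigcap_UE_U=E_x$. Hence $\mu_x\leq\bigvee_U\mu_U\leq\mu_y$, so $\{y'\mid y'\leq y\}$ is closed as well. The order topology is thus coarser than the given compact topology. Being Hausdorff, it coincides with it.
\end{proof}

\begin{lem}\label{L:BA}
For every regular infinite cardinal $\lambda$, there are Boolean algebras $B$ and $B'$ such that $C(B)$ and $C(B')$ are $\cL_{\infty\lambda}$-equivalent, the Stone space of $B$ is orderable, and the Stone space of $B'$ is not.
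\end{lem}

\begin{proof}
By compactness, some ordered field contains a strictly increasing sequence $(r_\xi)_{\xi<\lambda^{++}}$ of positive elements. For $\theta\in\{\lambda,\lambda^+,\lambda^{++}\}$, let $R_\theta$ be the ring of finite unions of intervals $[a,b)$ with $0\leq a<b\leq r_\xi$ for some $\xi<\theta$. Put $R=R_\lambda$ and $R'=R_\lambda\times R_{\lambda^+}\times R_{\lambda^{++}}$. Let $B$ and $B'$ be the Boolean algebras having $R$ and $R'$, respectively, as a maximal ideal.

Piecewise affine bijections show that all nonzero principal ideals of $R$ and $R'$ are isomorphic to one another. Moreover, in both rings, every set of fewer than $\lambda$ elements has a strict upper bound. For nonzero $e\in R$ and $e'\in R'$, an isomorphism $\dn e\to\dn e'$ extends to the subalgebras of $B$ and $B'$ that these ideals generate. Given $e_1>e$ in $R$ and $e'_1>e'$ in $R'$, it also extends to an isomorphism $\dn e_1\to\dn e_1'$, because $\dn(e_1\setminus e)\cong\dn(e_1'\setminus e')$. So these maps form a back-and-forth system in which any set of fewer than $\lambda$ elements can be added to the domain or the range in one step. They induce such a system between $C(B)$ and $C(B')$, which gives $\cL_{\infty\lambda}$-equivalence, see \cite{Di}.

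The algebra $B$ is generated by the chain of intervals $[0,a)$, so its Stone space is orderable \cite[Section~15]{Ko}. In the Stone space of $B'$, consider the point $p=B'\setminus R'$. For each of the three values of $\theta$, the complements of the elements $[0,r_\xi)\in R_\theta$, for $\xi<\theta$, form a decreasing $\theta$-sequence of neighborhoods of $p$ whose intersection is not a neighborhood of $p$. In an ordered space this can happen for at most two regular $\theta$, namely the cofinality of the set of points below $p$ and the coinitiality of the set of points above $p$. Hence the Stone space of $B'$ is not orderable.
\end{proof}

Combining Theorem~\ref{T:order} and Lemma~\ref{L:BA}, we obtain the following.

\begin{cor}\label{C:BM}
For every infinite cardinal $\lambda$, there are $\cL_{\infty\lambda}$-equivalent bounded meet-semilattices $C$ and $C'$ such that $\Fil C$ is isomorphic to the lattice of subquasivarieties of a quasivariety of algebras, while $\Fil C'$ is not a $Q$-lattice. Hence no class of $\cL_{\infty\lambda}$ sentences axiomatizes the semilattices of cocompact elements of $Q$-lattices, or of $Q$-lattices of algebras.
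\end{cor}

\section{Open problems}

Every metrizable Boolean space is orderable, so Theorem~\ref{T:order} gives no obstruction for countable semilattices.

\begin{pb}
Is the set of meet-semilattices $C$ on $\omega$ such that $\Fil C$ is a $Q$-lattice a Borel set?
\end{pb}

The proof of Theorem~\ref{T:order} relies on the presence of many atoms. For lattices with a single atom, Corollary~\ref{C:Pb6} still gives an obstruction, but that obstruction passes to all extensions.

\begin{pb}
Assume that there is an $\omega_1$-strongly compact cardinal. Can the semilattices of cocompact elements of $Q$-lattices with exactly one atom be axiomatized by a sentence of $\cL_{\infty\infty}$?
\end{pb}

\end{document}
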